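\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Generators of the Ideal of a General Curve\\ in Projective Four-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper, we determine the degrees and the number of the minimal
generators of the ideal of a general curve of large degree in $\PP^4$.
Here ``general'' means that the curve has general moduli and is embedded by a
general linear series. Every genus allowed by Brill--Noether theory is
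included. If $m$ is the least degree of a hypersurface containing the curve
$C$, we show that the multiplication map
$[I_C]_m\otimes S_1\to [I_C]_{m+1}$ is injective or surjective. Thus $I_C$
has no generators except those forced by its Hilbert function. We also find
the whole minimal free resolution for all degrees outside a set of density
zero.

Martin and Migliore \cite{MM} bound the largest degree of a generator of the
ideal of a curve in terms of the Hilbert function and the deficiency module.
Their examples show that generators can occur in degrees where the Hilbert
function gives no sign of them. One expects that this does not happen for a
general curve. The Hilbert function of a general curve is given by the Maximal
Rank Conjecture, proved for nonspecial curves in $\PP^4$ by Ballico and Ellia
\cite{BE} and in general by Larson \cite{MRC}. The generators are known for
general unions of lines in $\PP^3$ by Id\`a \cite{Ida}. The resolution is known
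for general points in $\PP^3$ \cite{BG} and for large numbers of general points
in $\PP^n$ \cite{HS}. The closest earlier work we know of is the preprint
\cite{P3}, on the resolution of general curves of large degree in $\PP^3$.

We use the m\'ethode d'Horace, with embedded points as in \cite{HH}. The
difficulty in $\PP^4$ is that the restriction of $\Omega^p$ to a hyperplane is
a sum of two bundles of different slopes, so that a subscheme of the hyperplane
cannot impose exactly the right number of conditions on both. We treat the two
summands one after the other, using the chain of elementary transformations of
Hirschowitz and Simpson \cite{HS}, and we specialize new components of the
curve at each half-step. The degree specialized at the even half-steps then
decreases steadily. When it reaches zero, only a split bundle is left, and
Larson's theorem applies. This process wastes about $m^2$ conditions. We
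recover them in advance, by making components cross at the half-steps of rank
one. The idea of trading general conditions on a divisor for a numerical margin
is due to Alexander and Hirschowitz \cite{AH}.

The paper is arranged as follows. In the first section, we fix notation, state
the results we quote, and express the Betti numbers by means of twisted
differential forms. In the second section, we prove a maximal rank statement
(Proposition~\ref{trace}) for the configurations which will appear in the
hyperplane. The third section describes the specialization. In the fourth
section, we choose its numerical data and prove our main technical result,
Theorem~\ref{exact}. In the last section, we return to the ideal, and obtain
its generators (Theorem~\ref{generators}) and its resolution
(Theorem~\ref{resolution}). Two things are not done here. We do not compute how
large the degree must be. Also, for a thin set of degrees, we bound but do not
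exclude a repeated summand in the middle of the resolution.

\section{Generators and Differential Forms}

We work over $\mathbb C$, and put $S=\mathbb C[x_0,\dots,x_4]$. If $g\ge0$ and
$\rho(d,g)=5d-4g-20\ge0$, there is a unique component of the Hilbert scheme of
$\PP^4$ whose general member is a smooth nondegenerate curve of degree $d$ and
genus $g$ with general moduli. We call the members of this component
\emph{BN-curves}. Let $H\subset\PP^4$ be a hyperplane. We will use the
following known results.

\begin{thm}\label{known}
Let $C\subset\PP^4$ be a general BN-curve of degree $d$.
\begin{enumerate}
\item[(a)] {\rm\cite{MRC}} The maps $H^0(\cO_{\PP^4}(t))\to H^0(\cO_C(t))$ have
maximal rank.
\item[(b)] {\rm\cite{Sec}} If $d\ge11$, then $C\cap H$ is a general set of $d$
points of $H$.
\item[(c)] {\rm\cite{RBN}} We have $H^1(T_{\PP^4}|_C)=0$. Conversely, a
connected nondegenerate nodal curve with this vanishing is a BN-curve.
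\item[(d)] {\rm\cite{RBN}} Let $D\subset H$ be a general twisted cubic through
$s$ points of $C\cap H$, where $1\le s\le6$. Then $C\cup D$ is a BN-curve,
provided that its degree and genus satisfy $\rho\ge0$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BG}, \cite{HS}]\label{points}
For $k\gg0$ and every general finite set $P\subset\PP^3$, the maps
$H^0(\Omega^q_{\PP^3}(k))\to H^0(\Omega^q_{\PP^3}(k)|_P)$ have maximal rank.
\end{thm}

\begin{definition}
A coherent sheaf $\cF$ is \emph{natural} if $\chi(\cF)\le0$ implies
$H^0(\cF)=0$, and $\chi(\cF)\ge0$ implies $H^j(\cF)=0$ for all $j\ge1$.
\end{definition}

This is an open condition in flat families. A natural sheaf with $\chi=0$ has
no cohomology. For a general BN-curve and $t\ge3$ we have $H^1(\cO_C(t))=0$,
since $g\le5d/4$. So $\cI_C(t)$ is natural for $t\ge3$, by
Theorem~\ref{known}(a).

The following translation is standard.

\begin{lemma}\label{koszul}
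Let $C$ be a general BN-curve of large degree $d$, and let $m$ be the least
degree of a non-zero form in $I_C$. Then $d=m^3/24+O(m^2)$, the ideal $I_C$ is
$(m+1)$-regular, and
\begin{align*}
\operatorname{Tor}_p(I_C,\mathbb C)_{m+p}&=H^0(\Omega^p(m+p)\otimes\cI_C),\\
\operatorname{Tor}_{p-1}(I_C,\mathbb C)_{m+p}&=H^1(\Omega^p(m+p)\otimes\cI_C).
\end{align*}
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(a), $m$ is the least integer $\ge2$ with
$\binom{m+4}{4}>md+1-g$. This gives the estimate for $d$. It also gives
$H^1(\cI_C(m))=0$, and hence the regularity. Now take cohomology in
\[
0\to\Omega^p(m+p)\otimes\cI_C\to\Lambda^pS_1\otimes\cI_C(m)
\to\Omega^{p-1}(m+p)\otimes\cI_C\to0 .
\]
The sections of the two outer sheaves are the Koszul cycles in
$\Lambda^pS_1\otimes[I_C]_m$ and in $\Lambda^{p-1}S_1\otimes[I_C]_{m+1}$. Since
$[I_C]_{m-1}=0$ and $H^1(\cI_C(m))=0$, both formulas follow.
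\end{proof}

\section{Configurations in a Hyperplane}

In this section we work in $\PP^3$, and $\Omega^q$ means $\Omega^q_{\PP^3}$.
Let $Q=\PP^1\times\PP^1$ be a smooth quadric. A finite set $Y\subset Q$ is
\emph{independent in bidegree} $(a,b)$, where $a,b\ge0$, if
$H^1(Q,\cI_Y(a,b))=0$. It is then independent in every larger bidegree. If each
projection of $Y$ to $\PP^1$ has at most $t$ points, then $Y$ is independent in
bidegree $(t-1,t-1)$.

\begin{lemma}\label{quadric}
Let $q\in\{1,2\}$, let $\alpha\le2\beta$, and put
$j=\lfloor(2\beta-\alpha)/3\rfloor$. Suppose $Y\subset Q$ is independent in
bidegree $(\alpha-j-4,\beta-2j-4)$. Then
$\Omega^q|_Q(\alpha,\beta)\otimes\cI_{Y\cup P}$ is natural for every general
finite set $P\subset Q$.
\end{lemma}

\begin{proof}
A general curve of class $(1,2)$ is a twisted cubic, on which $\Omega^q$ is
$\cO_{\PP^1}(-4q)^3$. Put on this curve exactly enough points of $P$ to make
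the restricted sheaf $\cO_{\PP^1}(-1)^3$. We may then remove these points and
subtract $(1,2)$ from $(\alpha,\beta)$, without changing the cohomology. Doing
this $j$ times, we reach $(\alpha',\beta')$ with $|2\beta'-\alpha'-1|\le1$.

The Euler sequences of the two factors of $Q$ give
\[
0\to\cO(-2,-1)^2\to\Omega^1|_Q\to\cO(0,-2)\to0 ,
\]
and $\Omega^2=(\Omega^1)^\vee(-4)$. So $\Omega^q|_Q(\alpha',\beta')$ is
filtered by copies of two line bundles. They have no higher cohomology, $Y$
imposes independent conditions on both, and their numbers of sections differ by
$|2\beta'-\alpha'-1|$. General points impose independent conditions on the
sections of a line bundle as long as any sections remain. By semicontinuity,
there is therefore an $N\ge0$ such that the original sheaf has $H^1=0$ for
$|P|=N$ and $H^0=0$ for $|P|=N+1$. Its $H^2$ is always zero. The lemma follows
by deleting or adding points.
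\end{proof}

By a \emph{grid} of size $t$ we mean the union of $t$ lines from each ruling of
a smooth quadric.

\begin{prop}\label{trace}
Fix a constant $A$, and let $k$ be sufficiently large. Let $Z\subset\PP^3$ be a
disjoint union of
\begin{enumerate}
\item[(i)] between $k^2/22$ and $k^2/16$ general lines;
\item[(ii)] general twisted cubics, at most $Ak$ general reducible conics, and
at most eight grids, of total degree at most $k^2/13$;
\item[(iii)] at most eight finite sets, each a subset of the nodes of some
grid;
\item[(iv)] any number of general points.
\end{enumerate}
Assume that all the grids have size at most $A\sqrt k$, and that the grids in
{\rm(ii)} and the sets in {\rm(iii)} have been moved by independent general
projectivities. Then $\Omega^q(k)\otimes\cI_Z$ is natural for $0\le q\le3$.
\end{prop}

\begin{proof}
The connected curves in $Z$ are twisted cubics or nodal unions of $O(\sqrt k)$
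lines. So $H^1(\Omega^q(k)|_Z)=0$, and only $H^0$ and $H^1$ of our sheaf are in
question. Suppose first that $q\in\{1,2\}$. Without the points (iv), the Euler
characteristic is positive. Thus, adding or deleting such points, we may assume
that $\chi=\chi(\Omega^q(k)\otimes\cI_Z)$ satisfies $|\chi|\le2$.

We lower the twist, whose current value we call $l$, by repeating the following
\emph{move}. Specialize some of the connected curves of $Z$ into $Q$, so that
together they form a union $D$ of distinct lines of $Q$. (A twisted cubic is
first specialized to a chain of three lines.) Let $N$ be the set of points at
which two of these curves now cross. At such a point the flat limit has ideal
$(h,x)(h,y)$, where $h$ defines $Q$. Specialize some of the finite parts of $Z$
into $Q$ as well. Let $Z_0$ be the limit, and $Z'$ the part of $Z$ which was
left off $Q$. Then there is an exact sequence
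\[
0\to\Omega^q(l-2)\otimes\cI_{Z'\cup N}\to\Omega^q(l)\otimes\cI_{Z_0}
\to\Omega^q(l)|_Q(-D)\otimes\cI_T\to0,
\]
where $T$ consists of $Z'\cap Q$ and the finite parts lying on $Q$. We call the
last sheaf the trace, and we continue with $Z'\cup N$ in place of $Z$.

We have $\chi(\Omega^q|_Q(\alpha,\beta))\equiv\pm(\alpha+\beta+1)\pmod3$. We
choose $\deg D$ modulo $3$, and the number of points (iv) put on $Q$, so that
the trace has Euler characteristic $\chi$ in the first move and $0$ in every
later move. It is enough to do this in such a way that all traces are natural
and only general points are left at the end, with $l$ still large. For then
Theorem~\ref{points} applies.

As long as the remaining curves have degree at least $3l$, we make moves in
pairs. In the first move of a pair, $D$ has class $(0.45l,0.45l)+O(1)$. We fill
$D$ with curves from (ii) while these last, using $O(1)$ lines to adjust the
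class, and afterwards with lines. All the grids and all the sets (iii) are put
on $Q$ in the very first move. In the second move of a pair, $D$ consists of
$0.49l+O(1)$ general lines of class $(0,1)$. The set $N$ made by the first move
is then part of $T$, and no new set $N$ is made.

A pair lowers $l$ by $4$, and the degree of the curves by at least $1.38l$.
This degree starts below $k^2/7$. Since $1.38/8>1/7$, it stays below $l^2/7$,
and the same comparison gives $l\ge0.4k$ throughout. The lines do not run out
before the curves (ii), since by that time we have used at most
$0.55k^2/13+O(k)<k^2/22$ of them.

Next we check that the required number of points (iv) can be chosen. In the two
moves, $T$ must have $0.3025\,l^2+O(l)$ and $0.51\,l^2+O(l)$ points,
respectively. The points of $T$ not coming from (iv) number at most
\[
\tfrac27\,l^2+O(l)\qquad\text{and}\qquad(\tfrac27+0.2025)\,l^2+O(l),
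\]
which is less. So the required number is positive. It does not exceed the
supply, since $\Omega^q(l-2)$ twisted by the ideal of the remaining curves and
of $N$ has Euler characteristic at least $l^3/2-3l^3/7-O(l^2)>0$.

Now we check that the traces are natural. A general line or twisted cubic meets
$Q$ in general points. Let $Y$ be the part of $T$ coming from $N$, from (iii)
and from the conics. We claim that $Y$ is independent in bidegree $(t,t)$,
where $t=O(\sqrt l)$ in the first move of a pair and $t=0.45l+O(\sqrt l)$ in
the second. By semicontinuity, we may test this with the conics in special
position. Take them to be translates of one conic by automorphisms $(f_a,f'_b)$
of $Q$, where $1\le a,b\le\lceil\sqrt{Ak}\,\rceil$ and the $f_a,f'_b$ are
general automorphisms of $\PP^1$. Then each projection of $Y$ has at most $t$
points, which proves the claim. Lemma~\ref{quadric} asks for independence in a
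bidegree whose entries exceed $0.18l$ in the first move and $0.49l$ in the
second. So it applies.

Finally, suppose that only general points and $\lambda<3l$ lines remain. We
make single moves with $b$ lines of class $(0,1)$, where $b$ is the largest
integer $\le\min(\lambda,l/3)$ with $b\equiv2l-2\pmod 3$. Lemma~\ref{quadric}
applies with $Y=\emptyset$. We have
\[
\chi(\Omega^1(l))=\tfrac12(l^2-1)(l+2),\qquad
\chi(\Omega^2(l))=\tfrac12(l^2-1)(l-2).
\]
As the total Euler characteristic is zero, it follows that
$\lambda\equiv1,0,0\pmod 3$ for $l\equiv0,1,2$, whereas $b\equiv1,0,2$. So
$b\ge0$ whenever $\lambda>0$, and after a bounded number of moves $\lambda=0$.

For $q=0$ or $3$, the bundle has rank one, so it suffices to prove $H^1=0$ when
there are no points (iv). We make the same moves, ignoring the congruences.
Each trace has $H^1=0$, because $Y$ is independent, the rest of $T$ is general,
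and $|T|$ is less than the number of sections. At the end the scheme is empty.
\end{proof}

\section{Specializing Curves into a Hyperplane}

We return to $\PP^4$. Fix $p\in\{1,2,3\}$ and an integer $k$. Let
$\cE_0=\Omega^p(k)$, and let $\cE_1$ be the kernel of
$\cE_0\to\Omega_H^p(k)$. Since $\Omega^1(\log H)\cong\cO(-1)^4$, we have
\[
\cE_1=\Omega^p(\log H)(k-1)\cong\cO(k-p-1)^{\oplus\binom4p}.
\]
Putting $\cE_{i+2}=\cE_i(-H)$, we get a chain
$\cE_0\supset\cE_1\supset\cE_2\supset\cdots$ of vector bundles, of which the
odd ones are split. The quotients $\cA_i=\cE_i/\cE_{i+1}$ are
\[
\cA_{2t}=\Omega_H^p(k-t),\qquad\cA_{2t+1}=\Omega_H^{p-1}(k-t-1).
\]
Let $r_i\in\{1,3\}$ be the rank of $\cA_i$, and $\kappa_i=c_1(\cA_i)/r_i$ its
slope. Then
\begin{equation}\label{slopes}
\kappa_0=k-\tfrac{4p}{3},\qquad\kappa_1=\kappa_0+\tfrac13,\qquad
\kappa_{i+2}=\kappa_i-1,
\end{equation}
and $\gamma_i=\chi(\cA_i)/r_i$ equals $\kappa_i^3/6+\kappa_i^2+O(\kappa_i)$.

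We first describe the reducible curves to be used. Recall that the pairs
consisting of a smooth BN-curve $C$ transverse to $H$ and an ordering of
$C\cap H$ form an irreducible family, by the uniform position theorem.

\begin{lemma}\label{smoothing}
Let $C'$ be a general BN-curve of large degree. Let $X$ be a nodal curve
obtained by attaching to $C'$, at points of $C'\cap H$, disjoint curves of the
following kinds: trees of lines meeting $C'$ once, lines meeting $C'$ twice,
and twisted cubics in $H$ meeting $C'$ between one and six times. If the degree
and genus of $X$ satisfy $\rho\ge0$, then $X$ is a BN-curve.
\end{lemma}

\begin{proof}
On a line, $T_{\PP^4}$ is $\cO(2)\oplus\cO(1)^3$. So attaching a line at one or
two points preserves the vanishing in Theorem~\ref{known}(c), and we may attach
all the lines first. We then attach the cubics in order of increasing number of
points. The value of $\rho$ first rises and then falls to its final value, so
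it is never negative.

Suppose that the curve built so far is a BN-curve, and smooth it. It is
transverse to $H$ at the points where the next cubic is attached. So these
points deform along with it, and so does the cubic through them. The resulting
unions lie in an irreducible family whose general member is a BN-curve, by
Theorem~\ref{known}(d). Hence their limit is a BN-curve too.
\end{proof}

Now fix $(d,g)$ with $\rho\ge0$. In step $i=0,1,2,\dots$ we will split off a
curve $D_i\subset H$ of degree $n_i$. What remains will be a general BN-curve
$C_i$, of degree and genus
\begin{equation}\label{schedule}
d_i=d-n_0-\dots-n_i,\qquad g_i=\max\{0,\ g-\lceil4(d-d_i)/3\rceil\}.
\end{equation}
We put $(d_i,g_i)=(d,g)$ for $i<0$, and $e_i=g_{i-1}-g_i$. Note that
$\rho(d_i,g_i)\ge0$ when $4\le d_i\le d$, and that $0\le e_i\le4n_i/3+1$ when
$n_i\ge0$.

In a grid with lines $L_0,\dots,L_a$ and $M_0,\dots,M_a$, we call the $a^2$
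points $L_s\cap M_t$ with $s,t\ge1$ the \emph{false nodes}. Separating them
leaves a tree. Besides $n_i$, we choose non-negative integers $u_i$ and $w_i$,
with $w_0=0$. The curve $D_i$ is a disjoint union of the following pieces:
\begin{itemize}
\item $\lfloor n_i/5\rfloor$ twisted cubics;
\item at most four grids, whose false nodes form a set $N_i$ of $u_i$ points
(every $u_i$ is a sum of four squares);
\item $w_{i+1}$ \emph{opening} lines;
\item $w_i$ \emph{closing} lines, one meeting each opening line of $D_{i-1}$;
the $w_i$ points of intersection form a set $W_i$;
\item enough \emph{ordinary} lines to make the degree $n_i$.
\end{itemize}
Each cubic passes through between one and six points of $C_i\cap H$, each
ordinary line through one or two, and every other piece through exactly one. We
require that the number of these points minus the number of pieces be $e_i$.
This can be arranged provided that
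\begin{equation}\label{feasible}
\begin{gathered}
n_i\ge180,\text{ and the grids, opening lines and closing lines}\\
\text{have total degree at most }n_i/20,
\end{gathered}
\end{equation}
since every value from $0$ to $1.35n_i-2$ is then possible. We also allow $D_i$
to be empty.

Fix a point $o\notin H$. Near a point of $H$ we use local analytic coordinates
$x,y,z,h$, where $h$ defines $H$ and $x,y,z$ are pulled back from $H$ by
projection from $o$. Let $Y_i$ be $D_i$ with an embedded point at each false
node, as follows: where $D_i$ has ideal $(h,z,xy)$, the scheme $Y_i$ has ideal
\begin{equation}\label{ideal}
J_0=(z,\ xy,\ hx,\ hy,\ h^2).
\end{equation}

\begin{definition}
The data at \emph{stage} $i$ consist of
\begin{itemize}
\item a BN-curve $C_{i-1}$ transverse to $H$;
\item a curve $D_{i-1}$ attached to it as above, with a point on each closing
line, these points forming the set $W_{i-1}$;
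\item the grids of $D_{i-2}$ and $D_{i-3}$, each passing through one further
point of $C_{i-1}\cap H$;
\item a set $W_{i-2}$ of $w_{i-2}$ points of $H$.
\end{itemize}
They vary in an irreducible family, and we always take them general. We put
\begin{align*}
\cF_i&=\cI_{C_{i-1}}\cE_i\ \cap\ \cI_{Y_{i-1}}\cE_{i-1}\ \cap\
\cI_{N_{i-2}\cup W_{i-1}}\cE_i\ \cap\ \cI_{N_{i-3}}\cE_{i-1},\\
\cF_i'&=\ker(\cF_i\to\cA_i|_{W_{i-2}}).
\end{align*}
The schemes $D_j,Y_j,N_j,W_j$ are empty for $j<0$, and the corresponding
numbers are zero. Thus $\cF_0=\Omega^p(k)\otimes\cI_C$, where $C=C_{-1}$ is a
general BN-curve of degree $d$ and genus $g$.
\end{definition}

\begin{prop}\label{step}
The sheaf $\cF_i$ specializes, through flat families, to a sheaf $\cG$ with an
exact sequence
\[
0\to\cF_{i+1}'\to\cG\to\cA_i\otimes\cI_{Z_i/H}\to0,
\]
where $Z_i=D_{i-1}\cup D_i\cup(C_i\cap H)\cup N_{i-2}\cup N_{i-3}$ is reduced.
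The last sheaf has Euler characteristic $r_i\tau_i$, where
\begin{equation}\label{tau}
\begin{split}
\tau_i={}&\gamma_i-\kappa_i(n_{i-1}+n_i)-d_i+e_{i-1}+e_i\\
&+u_i+u_{i-1}-u_{i-2}-u_{i-3}+w_i.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Choose $C_i$ general. On disjoint subsets of $C_i\cap H$, build general curves
$D_{i-1}$ and $D_i$, and general grids for $D_{i-2}$ and $D_{i-3}$. Forgetting
the pieces no longer needed, we get general data for stage $i+1$.

Lift each grid of $D_i$ to a tree of lines in $\PP^4\setminus\{o\}$ which
projects onto it, passes through its point of attachment, and has all the false
nodes separated. This is possible since each line of the tree has one free
parameter. Lift each closing line of $D_i$ out of $H$ in the same way. By
Lemma~\ref{smoothing}, the union of $C_i$, these lifts and the other pieces of
$D_i$ is a flat limit of smooth BN-curves $C_{i-1}$. It is transverse to $H$ at
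the points where the older pieces are attached. So those points, and the older
pieces with them, deform along with the curve. This gives a first
specialization of $\cF_i$. Next we move the lifts, and nothing else, into $H$
by the one-parameter group of homotheties with center $o$ which fixes $H$
pointwise. Let $\cG\subset\cE_i$ be the flat limit.

Locally on $H$ we can write $\cE_i=\cO^r\oplus\cO^{r'}$, so that
$\cE_{i+1}=h\cO^r\oplus\cO^{r'}$ and $\cE_{i-1}=\cO^r\oplus h^{-1}\cO^{r'}$.
Every sheaf in question has the form $J\cO^r\oplus J'\cO^{r'}$ for two ideals
$J,J'$. Its image in $\cA_i$ is given by $J\cO_H$, and its intersection with
$\cE_{i+1}$ is $h(J:h)\cO^r\oplus J'\cO^{r'}$.

At a false node of $D_i$, both $J$ and $J'$ are the limit of the ideal of two
branches lying at different heights over a node. This limit is the ideal $J_0$
of \eqref{ideal}. At a point of $W_i$, the opening line occurs in $J$ but not
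in $J'$. So there $J=J_0$, and $J'$ is the ideal of the closing line. Now
$J_0\cO_H=(z,xy)$ defines the reduced node, and $J_0:h$ is the maximal ideal.
At a point where a curve in $H$ is attached to $C_i$, the ideal of the union
has the form $(z,x,hy)$. It cuts out the attached curve on $H$, and its
quotient by $h$ is the ideal of $C_i$. At all other points the conditions are
unchanged or reduced. Together with $\cE_{i+1}=h\cE_{i-1}$, these computations
give the exact sequence.

Finally, $\chi(\cA_i|_{Z_i})=r_i(\kappa_i(n_{i-1}+n_i)+\chi(\cO_{Z_i}))$.
Formula \eqref{tau} follows, since $\chi(\cO_{D_j})$ minus the number of points
of attachment of $D_j$ is $-e_j-u_j$.
\end{proof}

\section{Maximal Rank for Differential Forms}

In this section we fix a constant $B$, and assume that
\begin{equation}\label{range}
|d-k^3/24|\le Bk^2,\qquad\rho(d,g)\ge0,
\end{equation}
and that $k$ is sufficiently large in terms of $B$. The constants implied by
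$O(\cdot)$ depend only on $B$.

We now choose the numerical data. Fix an integer $i_0$ with $0\le i_0\le k/9$.
Fix also integers $0\le w_i\le500k$, which vanish unless $k/20\le i\le i_0-2$.
When $n_i$ increases by one, the right side of \eqref{tau} decreases by
$\kappa_i+O(1)$. It lies in $\frac1{r_i}\mathbb Z$, and
$\kappa_i\notin\mathbb Z$ if $r_i=3$. So for $i\le k$ we can define integers
$n_i$ and $u_i$ recursively by any of the following rules.
\begin{itemize}
\item[$(0)$] Take the least $n_i$ for which $\tau_i-u_i$, which does not
involve $u_i$, is a non-positive integer. Then choose $u_i$ so that $\tau_i=0$.
\item[$(+)$] Take $u_i=0$, and the largest $n_i$ with $\tau_i\ge0$.
\item[$(-)$] Take $u_i=0$, and the least $n_i$ with $\tau_i\le0$.
\end{itemize}
We use rule $(0)$ for $i<i_0$. For $i\ge i_0$ we use either $(+)$ throughout or
$(-)$ throughout. In all cases $0\le u_i\le3k+O(1)$ and $|\tau_i|\le k+O(1)$.
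The next lemma shows that the $n_i$ are positive for as long as we need them.

\begin{lemma}\label{numbers}
There is an even integer $I$ with $0.7k<I<0.8k$ and $n_I<k$, such that for
$0\le i\le I$
\[
d_i=\kappa_i^3/24+O(k^2),\qquad n_{i-1}+n_i=\kappa_i^2/8+O(k),\qquad
n_i\ge k/10 .
\]
Moreover, $n_i\ge k^2/1000$ for $k/20-1\le i\le k/9$.
\end{lemma}

\begin{proof}
For $i\le k$ we have $\kappa_i\ge k/2-O(1)$, and \eqref{tau} reads
\begin{equation}\label{rec}
\gamma_i=\kappa_i(n_{i-1}+n_i)+d_i-e_{i-1}-e_i+O(k).
\end{equation}
Put $\Phi_i=\kappa_i^4/24-\kappa_id_{i-2}+g_{i-2}$. Then \eqref{rec} gives
$\Phi_{i+2}-\Phi_i=O(k^2)$, and $\Phi_0,\Phi_1=O(k^3)$ by \eqref{range}. So
$\Phi_i=O(k^3)$. Since $g_i=O(k^3+|d_i|)$, the estimate for $d_i$ follows. By
\eqref{schedule}, $e_{i-1}+e_i=O(|n_{i-1}+n_i|+1)$. So \eqref{rec} now gives
the estimate for $n_{i-1}+n_i$.

Next put
\[
a_i=(\kappa_i-1)n_i-e_i=(\kappa_i+O(1))\,n_i+O(1).
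\]
Subtracting two consecutive instances of \eqref{rec}, we find
\[
a_{i+1}-a_{i-1}=(\kappa_{i+1}-\kappa_i)(\kappa_i^2/2-n_{i-1}-n_i)+O(k).
\]
By \eqref{slopes}, this is $\kappa_i^2/8+O(k)$ for $i$ even, and
$-\kappa_i^2/2+O(k)$ for $i$ odd. Since $a_{-1}=0$, the lower bounds on $n_i$
for odd $i$ follow. Since $a_0=k^3/8+O(k^2)$, for even $i$ we get
\[
a_i=\kappa_i^3/6-k^3/24+O(k^2).
\]
This proves the last statement for even $i$. Let $I$ be the first even index
with $n_I<k$. Then $\kappa_I=4^{-1/3}k+O(1)$, so $0.7k<I<0.8k$. Finally,
$n_{I-2}\ge k$ gives $n_I\ge k-\kappa_I/2-O(1)\ge k/10$.
\end{proof}

In particular, \eqref{feasible} holds for all $i\le I$, so
Proposition~\ref{step} can be applied.

\begin{lemma}\label{tracenatural}
For $i\le I$, the sheaf $\cA_i\otimes\cI_{Z_i/H}$ is natural. This remains true
for $i=I$ if we take $D_I$ to be empty instead.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(b), the points of $C_i\cap H$ are general, and different
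pieces are attached at different points. So $Z_i$ is a configuration as in
Proposition~\ref{trace}. Its conics are formed by the opening lines of
$D_{i-1}$ and the closing lines of $D_i$. Each set (iii) consists of the false
nodes and the point of attachment of one grid of $D_{i-2}$ or $D_{i-3}$. By
Lemma~\ref{numbers}, there are $\kappa_i^2/20+O(k)$ lines, and the other curves
have degree $3\kappa_i^2/40+O(k)$. These numbers are in the required ranges.
Omitting $D_I$ changes them by $O(k)$.
\end{proof}

\begin{prop}\label{margin}
If $|\chi(\cF_{i_0})|\ge6k^2$, then $\cF_{i_0}$ is natural. In particular, for
a general BN-curve $C$ satisfying \eqref{range} and $p\in\{1,2,3\}$, the sheaf
$\Omega^p(k)\otimes\cI_C$ is natural if its Euler characteristic is at least
$6k^2$ in absolute value.
\end{prop}

\begin{proof}
Note that $\cF'_{i+1}=\cF_{i+1}$ for $i\ge i_0$, and that
$\sum_{i\le I}r_i|\tau_i|\le3k^2$.

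Suppose $\chi(\cF_{i_0})\ge6k^2$. Use rule $(+)$, but take $D_I$ empty. This
replaces $\tau_I$ by $\tau_I+a_I$, and $0\le a_I\le k^2$. By
Lemma~\ref{tracenatural}, none of the sheaves $\cA_i\otimes\cI_{Z_i/H}$ has
higher cohomology. No conditions supported on $H$ are left at stage $I+1$, so
$\cF_{I+1}=\cI_{C_I}\otimes\cE_{I+1}$. This sheaf has $\chi\ge0$. As $I+1$ is
odd, it is a sum of copies of a twist of $\cI_{C_I}$, and so it has no higher
cohomology by Theorem~\ref{known}(a). By Proposition~\ref{step} and
semicontinuity, the same holds for $\cF_I,\dots,\cF_{i_0}$ in turn.

Suppose $\chi(\cF_{i_0})\le-6k^2$. Use rule $(-)$ up to and including step $I$.
Now none of the sheaves $\cA_i\otimes\cI_{Z_i/H}$ has a section. The sheaf
$\cF_{I+1}$ is contained in $\cI_{C_I}\otimes\cE_{I+1}$, and the quotient has
Euler characteristic $r_{I+1}(\kappa_{I+1}n_I-e_I)\le3k^2$. So
$\chi(\cI_{C_I}\otimes\cE_{I+1})\le0$, and $H^0(\cF_{I+1})=0$ by
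Theorem~\ref{known}(a). As before, $H^0(\cF_{i_0})=0$.

The last statement is the case $i_0=0$.
\end{proof}

When $p=1$ or $p=3$, every other quotient $\cA_i$ is a line bundle. This allows
us to remove the numerical hypothesis.

\begin{thm}\label{exact}
Let $C$ be a general BN-curve satisfying \eqref{range}, with $k$ sufficiently
large. Then $\Omega^p(k)\otimes\cI_C$ is natural for $p=1$ and $p=3$.
\end{thm}

\begin{proof}
By Proposition~\ref{margin}, we may assume that $|\chi(\cF_0)|<6k^2$. Take
$i_0=\lfloor k/10\rfloor+2$. Put $w_i=500k$ if $r_i=1$ and
$k/20\le i\le k/10$, and $w_i=0$ otherwise. Use rule $(+)$ from $i_0$ on. For
$i<i_0$ we have $\tau_i=0$, so $\cA_i\otimes\cI_{Z_i/H}$ has no cohomology.
Hence $\chi(\cF_i)=\chi(\cF'_{i+1})$, and $\cF_i$ is natural if $\cF'_{i+1}$
is. Also $\chi(\cF_{i+1})=\chi(\cF'_{i+1})+w_{i-1}$. Therefore
$\chi(\cF_i)=O(k^2)$ for $i\le i_0$, and
\[
\chi(\cF_{i_0})=\chi(\cF_0)+\sum_i w_i\ge-6k^2+500k(k/40-2)\ge6k^2 .
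\]
So $\cF_{i_0}$ is natural, by Proposition~\ref{margin}. By descending
induction, it remains to show that $\cF_i'$ is natural whenever $\cF_i$ is, for
$i\le i_0$. We may assume that $w_{i-2}\ne0$, so that $\cA_i$ is a line bundle.

We claim that $H^0(\cF_i)\to H^0(\cA_i)$ is injective. The image of the sheaf
$\cF_i$ in $\cA_i$ has Euler characteristic given by \eqref{tau} with
$n_i=u_i=w_i=0$, that is, $\tau_i+a_i-u_i-w_i$. By Lemma~\ref{numbers}, this is
at least $k^3/2000$. The kernel $\cF_i\cap\cE_{i+1}$ has colength $O(k)$ in
$\cI_{C_{i-1}}\otimes\cE_{i+1}$. Thus
\[
\chi(\cI_{C_{i-1}}\otimes\cE_{i+1})\le-k^3/2000+O(k^2).
\]
If $p=3$, then $\cE_{i+1}$ is split, and this sheaf has no sections by
Theorem~\ref{known}(a). If $p=1$, then $\cE_{i+1}=\Omega^1(k')$ with
$k'=k-(i+1)/2$. By Lemma~\ref{numbers}, $C_{i-1}$ satisfies \eqref{range} for
$k'$, with a new constant depending only on $B$. So the sheaf has no sections
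by the last statement of Proposition~\ref{margin}. This proves the claim.

Thus $H^0(\cF_i)$ is a space of sections of a line bundle on $H$. The set
$W_{i-2}\subset H$ is general, and independent of the data defining $\cF_i$. So
$H^0(\cF_i)\to H^0(\cA_i|_{W_{i-2}})$ has maximal rank. If $\chi(\cF_i)\le0$,
then $H^0(\cF_i')\subset H^0(\cF_i)=0$. Otherwise $\cF_i$ has no higher
cohomology, and the maximal rank just proved shows that $\cF_i'$ is natural.
\end{proof}

\section{Degrees of Generators of General Curves}

We now return to the homogeneous ideal. Let $C\subset\PP^4$ be a general
BN-curve of degree $d$ and genus $g$. Put
\[
\nu(t)=\binom{t+4}{4}-(td+1-g),
\]
and let $m$ be the least integer $\ge2$ with $\nu(m)>0$.

\begin{thm}\label{generators}
There is an integer $d^*$ such that the following holds for all $d\ge d^*$ and
all $g\ge0$ with $5d-4g-20\ge0$. If $C\subset\PP^4$ is a general BN-curve of
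degree $d$ and genus $g$, then every multiplication map
$[I_C]_t\otimes S_1\to[I_C]_{t+1}$ has maximal rank. The ideal $I_C$ is
minimally generated by
\[
\nu(m)\ \text{ forms of degree }m\quad\text{and}\quad
\max\{0,\ \nu(m+1)-5\nu(m)\}\ \text{ forms of degree }m+1 .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{koszul}, only $t=m$ is in question, and the kernel and cokernel
are $H^0$ and $H^1$ of $\Omega^1(m+1)\otimes\cI_C$. The same lemma gives
\eqref{range} for $k=m+1$, with an absolute constant $B$. So one of these two
groups vanishes, by Theorem~\ref{exact}.
\end{proof}

For the rest of the resolution, put
\[
\chi_p=\chi(\Omega^p(m+p)\otimes\cI_C)
=\binom{m+p-1}{p}\binom{m+4}{4-p}
-\binom4p\Big(\big(m-\tfrac p4\big)d+1-g\Big).
\]

\begin{thm}\label{resolution}
Let $C\subset\PP^4$ be a general BN-curve of sufficiently large degree. Then
the minimal free resolution $0\to F_3\to F_2\to F_1\to F_0\to I_C\to0$ has
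\[
F_p=S(-m-p)^{\alpha_p}\oplus S(-m-p-1)^{\beta_{p+1}},
\]
where
\[
\alpha_p=\max\{\chi_p,0\}+\varepsilon_p,\qquad
\beta_p=\max\{-\chi_p,0\}+\varepsilon_p ,
\]
and $\varepsilon_p=0$ for $p\ne2$. Moreover, $\varepsilon_2=0$ whenever
$|\chi_2|\ge6(m+2)^2$, and $\varepsilon_2=O(m^2)$ in every case.
\end{thm}

\begin{proof}
By Lemma~\ref{koszul}, $\alpha_p$ and $\beta_p$ are $h^0$ and $h^1$ of
$\Omega^p(m+p)\otimes\cI_C$, whose other cohomology vanishes. So
$\varepsilon_p=0$ exactly when this sheaf is natural. For $p=0,4$ this is
Theorem~\ref{known}(a), for $p=1,3$ it is Theorem~\ref{exact}, and for $p=2$
with $|\chi_2|\ge6(m+2)^2$ it is Proposition~\ref{margin}.

Suppose $|\chi_2|<6(m+2)^2$. By Lemma~\ref{smoothing}, $C$ specializes to
$C'\cup D$, where $D$ is a union of $m$ twisted cubics and $C'$ is a general
BN-curve of degree $d-3m$ and genus $\max\{0,g-5m\}$. The sheaf
$\Omega^2(m+2)\otimes\cI_{C'}$ has Euler characteristic $\chi_2+18m^2+O(m)$, so
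its $H^1$ vanishes by Proposition~\ref{margin}. By semicontinuity,
\[
\varepsilon_2\le\beta_2\le h^1(\Omega^2(m+2)\otimes\cI_{C'\cup D})
\le h^0(\Omega^2(m+2)|_D)=O(m^2).\qedhere
\]
\end{proof}

\begin{remark}
Fix $g$. Each large value of $m$ occurs for $m^2/8+O(m)$ degrees $d$, and
$\chi_2$ drops by $6m-3$ when $d$ increases by one. So
$|\chi_2|<6(m+2)^2$ for only $O(m)$ of them. Hence the resolution is completely
determined for all but $O(x^{2/3})$ of the degrees $d\le x$. We expect that
$\varepsilon_2=0$ in the remaining degrees as well. The proof of
Theorem~\ref{exact} does not give this, because for $p=2$ all the quotients
$\cA_i$ have rank three.
\end{remark}

\begin{remark}
In the notation of \cite{MM}, Theorem~\ref{generators} computes the largest
degree $\omega(I_C)$ of a minimal generator from the Hilbert function. It is
$m$ if $5\nu(m)\ge\nu(m+1)$, and $m+1$ otherwise. For fixed $g$ and $m$, the
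number $\nu(m)$ runs in equal steps from about $0$ to about $m^3/8$, and
$\nu(m+1)-\nu(m)=m^3/8+O(m^2)$. So the ideal of the general curve is generated
in a single degree for a set of degrees $d$ of density $3/4$.
\end{remark}

\end{document}
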